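\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\Hau}{\mathcal{H}_{d-1}}
\newcommand{\ay}{\langle y\rangle}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Semilinear Neumann problems for measure-valued maps:\\ optimal growth and continuity up to dimension five}
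\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kroshnin, Lavenant and Vorotnikov recently proved that the Wasserstein lift of a semilinear Neumann problem has minimizers. We extend their theorem to the optimal range of growth exponents and to lower semicontinuous, possibly infinite potentials. We then show that, if the source domain has dimension at most five, every minimizer is H\"older continuous up to the boundary for the quadratic Wasserstein distance. The bulk potential needs no convexity, smoothness or upper bound in the target variable. In this class the dimension is sharp: from dimension six on, the unique minimizer can be discontinuous. In the same dimensions we also give analytic data for which all minimizers are atomless and none is Lipschitz. The interior regularity applies in particular to harmonic maps with values in the Wasserstein space.
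\end{abstract}

\vspace{0.5cm}

Keywords: optimal transport, lift, Wasserstein space, harmonic map, regularity

\textbf{MSC [2020]: 35J61, 49N60, 49Q22, 53C23, 58E20}

\section{Introduction}

Whether an energy-minimizing map is continuous depends on the curvature of its target. Minimizers with values in a non-positively curved metric space are locally Lipschitz \cite{KS93}. Under a positive upper curvature bound, the same holds for maps with small image, see \cite{Gen26} and the references therein. Without such a restriction singularities appear in dimension three \cite{SU82}, the model being the sphere-valued map $x/|x|$ \cite{BCL86,Lin87}.

The Wasserstein space $(\cP(\R^n),W_2)$ lies outside these theories: for $n\ge2$ it is infinite-dimensional and has no upper curvature bound. Harmonic maps into it were introduced by Brenier \cite{B03} and developed by Lavenant \cite{L19,L23}. They exist and obey maximum principles \cite{L19,LMTV}. However, we know of no continuity result for them when source and target both have dimension at least two, apart from special families of boundary data such as Dirac masses or Gaussians. Almgren's $Q$-valued minimizers are H\"older continuous \cite{DS11}, but the estimates depend on $Q$ and, as noted in \cite{L19}, do not survive the limit $Q\to\infty$.

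Kroshnin, Lavenant and Vorotnikov \cite{KLV} added zero-order terms to this picture. They lifted to maps $\gamma:\Omega\to\cP(\R^n)$, where $\Omega\subset\R^d$, the energy
\begin{equation}\label{e:classical}
\frac12\int_\Omega|\nabla u|^2\dd x+\int_\Omega F(x,u)\dd x+\int_{\p\Omega}F_b(x,u)\dd\Hau ,
\end{equation}
whose critical points solve a semilinear Poisson system with Neumann conditions. Their existence theorem \cite[Theorem 3.2]{KLV} provides a minimizer of finite energy when $F$ and $F_b$ are Carath\'eodory functions, one of them $q$-coercive and the other $p$-bounded from below, with $0\le p<q\le2$. They also showed that the lifted minimum can be smaller than the classical one. For the closely related occupation measure relaxation, such a gap had been found by Korda and R\'ios-Zertuche \cite{KR22}.

We strengthen both the hypotheses and the conclusion of this existence theorem. On the side of the hypotheses, we determine the exact set of admissible pairs $(p,q)$, and we allow lower semicontinuous potentials that take the value $+\infty$, and hence constraints. Our main contribution concerns the conclusion. \textbf{If $d\le5$, then, under a mild condition on the dependence of $F$ on $x$, all minimizers are H\"older continuous in the distance $W_2$. For $d\ge6$ this is false.} We obtain every exponent below
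\begin{equation}\label{e:kappad}
\kappa_d=\min\Big\{\frac12,\ \frac{6-d}{6}\Big\},
\end{equation}
whatever the value of $n$. The estimate holds up to a $C^1$ boundary if $F_b$ grows at most quadratically, and no faster than the coercive term. Thus the lifted problem can be more regular than the classical one, which has singular minimizers for $d=3$ once constraints are allowed.

The proof perturbs $\gamma$ only in the source variable. We replace $\gamma_x$ by an average of $\gamma_{x'}$ over a small radial cloud of points $x'$. Rotating the cloud does not change this average, but it does change the velocity, and so it yields a stability inequality that has no counterpart for classical maps. Two older ideas enter. Gaining regularity from perturbations of the source in a convex problem for measures goes back to Brenier \cite{B99}, see also \cite{AF08}. Reading a critical dimension from a stability inequality by means of radial test functions is the method of Simons \cite{Sim68}, used in \cite{SU84} for harmonic maps and in \cite{CFRS} for semilinear equations.

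In Section~\ref{s:maps} we recall the setting of \cite{KLV}, and in Section~\ref{s:mom} we treat moments of arbitrary order. Section~\ref{s:var} contains the averaged variations and the expansion of their energy. Section~\ref{s:test} contains the radial test, which is where $d\le5$ is used. The lifted problem is stated in Section~\ref{s:lift}. Existence is proved in Section~\ref{s:exis} and H\"older continuity in Section~\ref{s:reg}, with the help of a Dirichlet growth lemma given in Appendix~\ref{s:app}. In Section~\ref{s:harm} we specialize to harmonic maps, for which we also obtain a Sobolev estimate on the energy density in every dimension. Finally, Section~\ref{s:ex} presents two families of explicit singular minimizers for $d\ge6$.

\section{Preliminaries}

\subsection{Measure-valued maps and the Dirichlet energy}\label{s:maps}

Throughout, $\Omega\subset\R^d$ is bounded, open, connected and Lipschitz. We write $\ay=(1+|y|^2)^{1/2}$. Greek indices run over $1,\dots,d$, the canonical basis of $\R^d$ is $(\be_\alpha)$, and matrices carry the Frobenius norm. The distance $W_2$ on $\cP(\R^n)$ may take the value $+\infty$.

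Let $U\subset\R^d$ be bounded and open, and let $\gamma\in L^0(U,\cP(\R^n))$ be a measurable map $x\mapsto\gamma_x$. For a function $f$ on $\R^n$ we set $g_f(x)=\int f\dd\gamma_x$. A \emph{velocity} of $\gamma$ is a family $v=(v^\alpha)$ of $\R^n$-valued fields in $L^2(\dd\gamma_x\dd x)$ such that $\p_\alpha\gamma+\Div_y(v^\alpha\gamma)=0$ in the sense of distributions. This is equivalent to
\begin{equation}\label{e:CE}
g_f\in H^1(U)\quad\text{and}\quad \p_\alpha g_f(x)=\int\nabla f\cdot v^\alpha\dd\gamma_x\qquad\text{for all } f\in C^1_b(\R^n).
\end{equation}
One implication is \cite[Lemma 2.2]{KLV}, and the other follows from the density of sums of tensor products. By \eqref{e:CE}, pairs $(\gamma,v)$ can be composed with bi-Lipschitz maps, reflected and glued, exactly as Sobolev functions can. To a pair we attach
\[
T^{\alpha\beta}(x)=\int v^\alpha\cdot v^\beta\dd\gamma_x,\qquad e(x)=\operatorname{Tr}T(x)=\int|v|^2\dd\gamma_x .
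\]
The matrix $T$ is symmetric and non-negative. For $U=\Omega$, the Dirichlet energy $\Dir(\gamma)$ is the infimum of $\int_\Omega e$ over all velocities. Weak convergence of maps means narrow convergence of the measures $\dd\gamma_x\dd x$, and likewise on $\p\Omega$. We write $M_{p,\Omega}$ and $M_{p,\p\Omega}$ for the integrals of $|y|^p$ against these measures. We use the following known facts.

\begin{enumerate}
\item[(P1)] If $\Dir(\gamma)<\infty$, the infimum is attained by a unique \emph{tangent} velocity. The functional $\Dir$ is weakly lower semicontinuous \cite[Lemma 4.6, Proposition 4.7]{L23}.
\item[(P2)] If $\Dir(\gamma)<\infty$, then $\gamma$ has a trace $\gamma^b\in L^0(\p\Omega,\cP(\R^n))$. For $\varphi\in C^1_b(\bar\Omega\times\R^n)$, the function $\int\varphi\dd\gamma_x$ has derivatives $\int(\p_\alpha\varphi+\nabla_y\varphi\cdot v^\alpha)\dd\gamma_x$ and trace $\int\varphi\dd\gamma^b_x$. Traces converge weakly along weakly convergent sequences with bounded Dirichlet energy \cite[Lemma 2.2, Theorem 2.8, Lemma 2.9]{KLV}.
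\item[(P3)] For $0<p\le2$ we have $M_{p,\Omega}(\gamma)\le C\big(M_{p,\p\Omega}(\gamma^b)+\Dir(\gamma)^{p/2}\big)$ \cite[Proposition 2.10]{KLV}.
\item[(P4)] The integral of a non-negative Borel function of $(x,y)$ that is lower semicontinuous in $y$ is weakly lower semicontinuous, both on $\Omega$ and on $\p\Omega$ \cite{Bal84}.
\end{enumerate}

\subsection{Moments and their traces}\label{s:mom}

For $\ell\in\R$ we put $N_\ell(x)=\int\ay^\ell\dd\gamma_x$. Note that $N_{2\ell-2}\le N_\ell$ when $\ell\le2$.

\begin{lem}\label{l:mom}
Let $v$ be a velocity of $\gamma$ on $\Omega$, let $\ell\ge0$, and assume $N_\ell,N_{2\ell-2}\in L^1(\Omega)$. If $f\in C^1(\R^n)$ satisfies $|f|+\ay|\nabla f|\le C\ay^\ell$, then $g_f\in W^{1,1}(\Omega)$, its gradient is given by \eqref{e:CE}, and its trace is $\int f\dd\gamma^b_x$. In particular,
\begin{equation}\label{e:gradN}
|\nabla N_\ell|\le \ell\,(N_{2\ell-2}\,e)^{1/2}.
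\end{equation}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^n)$ be radial, non-increasing and equal to $1$ near $0$, and set $f_j(y)=f(y)\chi(y/j)$. Then $|\nabla f_j|\le C\ay^{\ell-1}$ uniformly in $j$, and $\ay^{\ell-1}|v|$ is integrable by the Cauchy--Schwarz inequality. By dominated convergence, $g_{f_j}\to g_f$ in $W^{1,1}(\Omega)$ and the formula for the gradient passes to the limit. The traces $\int f_j\dd\gamma^b_x$ then converge in $L^1(\p\Omega)$. Their limit is identified by monotone convergence when $f=\ay^\ell$, and afterwards by dominated convergence in general.
\end{proof}

\subsection{Averaged inner variations}\label{s:var}

Fix a smooth radial probability density $\omega$ on $\R^d$, whose support is a closed ball, with $\int z\otimes z\,\omega(z)\dd z=I$. A \emph{triple} on a ball $B$ consists of $\eta\in C_c^\infty(B)$ and $w,\zeta\in C_c^\infty(B,\R^d)$. For $z\in\operatorname{supp}\omega$ and small $h>0$ we set
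\[
X_z(x)=x+h\,\eta(x)z+h^2\xi(x),\qquad\text{where}\quad \xi=\zeta+\eta\nabla\eta+\eta w .
\]
If $u$ is a function or a measure-valued map on $B$, we write $u^h(x)=\int u(X_z(x))\,\omega(z)\dd z$.

Let $T\in L^1(B)$ be a non-negative symmetric matrix field with trace $e$, and let $0\le\Phi\in L^1(B)$. Later $\Phi$ will be the density of potential energy. We put $\mu=e+2\Phi$ and
\begin{equation}\label{e:S}
\cS=\int_B\Big[\,2\,T:\nabla\zeta-\mu\Div\zeta+(e-2\Phi)\Div(\eta w)+\big(|\nabla\eta|^2+|w|^2\big)e+(d-2)\,Tw\cdot w\Big]\dd x .
\end{equation}

\begin{prop}\label{p:var}
For every triple there are $h_0,C_1>0$ such that the following holds for $0<h\le h_0$. The maps $X_z$ are diffeomorphisms of $B$ with $|\nabla X_z-I|\le\frac12$. For every pair $(\gamma,v)$ on $B$ and every $0\le\Phi\in L^1(B)$, the map $\gamma^h$ has a velocity $\tilde v$ such that $(\gamma^h,\tilde v)=(\gamma,v)$ outside a compact subset of $B$, and its energy density $\tilde e$ satisfies
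\begin{equation}\label{e:expansion}
\int_B(\tilde e+2\Phi^h)\le\int_B\mu+h^2\cS+C_1h^3\int_B\mu .
\end{equation}
\end{prop}

A triple on $B_1$ defines a triple $(r\eta,w,r\zeta)\big((x-x_1)/r\big)$ on $B_r(x_1)$. By scaling, it has the same constants $h_0$ and $C_1$.

\begin{proof}
The claim on $X_z$ is clear for small $h$.

\emph{1st step: construction of the velocity.} Consider the antisymmetric matrices $K_\alpha=w\otimes\be_\alpha-\be_\alpha\otimes w$, so that $K_\alpha z=z_\alpha w-(w\cdot z)\be_\alpha$. Put
\[
J_\alpha(x,z)=\p_\alpha X_z(x)+hK_\alpha(x)z\in\R^d .
\]
For fixed $x$, the probability measure $\dd\gamma_{X_z(x)}(y)\,\omega(z)\dd z$ has $y$-marginal $\gamma^h_x$. Under this measure, let $\tilde v^\alpha(x,y)$ be the conditional expectation of $\sum_\beta J_\alpha^\beta(x,z)\,v^\beta(X_z(x),y)$ given $y$. Jensen's inequality gives
\begin{equation}\label{e:jensen}
\tilde e(x)\le\sum_\alpha\int T(X_z(x))J_\alpha\cdot J_\alpha\;\omega(z)\dd z .
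\end{equation}
For $f\in C^1_b(\R^n)$ we have $\int f\dd\gamma^h_x=g_f^h(x)$. By \eqref{e:CE} and the chain rule,
\[
\int\nabla f\cdot\tilde v^\alpha\dd\gamma_x^h=\p_\alpha g_f^h(x)+h\int(\nabla g_f)(X_z(x))\cdot K_\alpha z\;\omega(z)\dd z .
\]
The last integral vanishes. Indeed, if $\eta(x)=0$, then $X_z(x)$ does not depend on $z$, and $\int z\,\omega\dd z=0$. If $\eta(x)\ne0$, then $(\nabla g_f)(X_z(x))=(h\eta(x))^{-1}\nabla_z[g_f(X_z(x))]$, while $\Div_z(\omega K_\alpha z)=0$ because $\omega$ is radial and $K_\alpha$ is antisymmetric. Hence $\tilde v$ is a velocity of $\gamma^h$. It equals $v$ outside the support of the triple.

\emph{2nd step: expansion in $h$.} Let $I_h$ be the integral over $B$ of the right-hand side of \eqref{e:jensen} plus $2\Phi^h$. Changing variables by $X_z$, we get $I_h=\int_B(T:\mathcal A_h+2\Phi j_h)$, where $\mathcal A_h$ and $j_h$ are smooth in $(x,h)$ and independent of $T$ and $\Phi$. Since $|T|\le e$, it follows that $I_h$ differs from its Taylor polynomial of order two by at most $C_1h^3\int_B\mu$. The coefficients of this polynomial are continuous linear functionals of $(T,\Phi)\in L^1$, so we may compute them for smooth $T$ and $\Phi$.

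We have $J_\alpha=\be_\alpha+h(\p_\alpha\eta\,I+K_\alpha)z+h^2\p_\alpha\xi$. The term of order zero is $\int_B\mu$. The term of order one is odd in $z$ and vanishes. For the term of order two we use
\begin{gather*}
\int z_\nu\big[(\p_\alpha\eta\,I+K_\alpha)z\big]_\beta\,\omega\dd z=\p_\alpha\eta\,\delta_{\nu\beta}+w_\beta\delta_{\nu\alpha}-w_\nu\delta_{\alpha\beta},\\
\sum_\alpha(\p_\alpha\eta\,I+K_\alpha)(\p_\alpha\eta\,I+K_\alpha)^\top=\big(|\nabla\eta|^2+|w|^2\big)I+(d-2)\,w\otimes w .
\end{gather*}
The coefficient of $h^2$ is therefore
\begin{multline*}
\int_B\Big[\xi\cdot\nabla\mu+\tfrac12\eta^2\Delta\mu+2\,T:\nabla\xi+2\eta(\nabla\eta+w)\cdot\Div T-2\eta w\cdot\nabla e\Big]\\
+\int_B\Big[\big(|\nabla\eta|^2+|w|^2\big)e+(d-2)\,Tw\cdot w\Big].
\end{multline*}
After an integration by parts, the first integral equals
\[
\int_B\Big[(\xi-\eta\nabla\eta-\eta w)\cdot(\nabla\mu-2\Div T)+\eta w\cdot\nabla(2\Phi-e)\Big].
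\]
As $\xi-\eta\nabla\eta-\eta w=\zeta$, one more integration by parts shows that the coefficient is $\cS$.
\end{proof}

\begin{rmk}
The terms containing $\zeta$ in \eqref{e:S} form the usual first inner variation, which is the source of the monotonicity formula for harmonic maps. The terms containing $w$ come from the rotation of the cloud.
\end{rmk}

\subsection{A radial test}\label{s:test}

\begin{lem}\label{l:test}
Let $2\le d\le5$ and $0<\kappa<\kappa_d$. There is $C_0=C_0(d,\kappa)$ with the following property. For every $\tau\in(0,\frac12)$ there exists a triple on $B_1$ such that, for all $T$ and $\Phi$ as above,
\[
\int_{B_\tau}\mu\le C_0\,\tau^{d-2+2\kappa}\Big(\int_{B_1}\mu+\max\{-\cS,0\}\Big).
\]
\end{lem}

\begin{proof}
Put $k=d-2+2\kappa$, $m=\max\{0,\frac k2-1\}$ and $c=1-2\kappa\in(0,1)$. If $d\le3$, then $m=0<c$. If $d\in\{4,5\}$, then $m=\frac{d-4}2+\kappa$, and $m<c$ is exactly the condition $\kappa<\frac{6-d}6$. So we can fix $b>c$ with
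\[
c_0:=\min\big\{c^2-m^2-2\kappa(b-c),\ (b-c)(d-k)\big\}>0 .
\]
Let $\rho=(|x|^2+\tau^2)^{1/2}$, and let $\chi\in C_c^\infty(B_1)$ be equal to $1$ on $B_{1/2}$. We take
\[
\eta=\chi\rho^{-m},\qquad w=-c\,\chi\rho^{m-k}x,\qquad \zeta=b\,\chi\rho^{-k}x .
\]
Outside $B_{1/2}$, the integrand of \eqref{e:S} is at most $C\mu$, with $C$ independent of $\tau$.

On $B_{1/2}$ we have $\rho\le1$. Write $t=|x|^2/\rho^2\in[0,1]$ and $\sigma=Tx\cdot x/\rho^2\ge0$. Then
\[
\Div(\rho^{-k}x)=(d-kt)\rho^{-k},\qquad T:\nabla(\rho^{-k}x)=(e-k\sigma)\rho^{-k},\qquad |\nabla\eta|^2=m^2t\rho^{-k}.
\]
Since $2m+2\ge k$, we also have $|w|^2\le c^2t\rho^{-k}$ and $Tw\cdot w\le c^2\sigma\rho^{-k}$. Hence $\rho^k$ times the integrand is at most
\[
\big[2b-(b+c)(d-kt)+(m^2+c^2)t\big]\,e+\big[(d-2)c^2-2bk\big]\,\sigma-(b-c)(d-kt)\,2\Phi .
\]
The first bracket increases with $t$, and at $t=1$ it equals $m^2-c^2+2\kappa(b-c)\le-c_0$. The second bracket is negative, because $c^2<b$ and $d-2<k$. The last term is at most $-2c_0\Phi$. Thus
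\[
\cS\le-c_0\int_{B_{1/2}}\rho^{-k}\mu+C\int_{B_1}\mu ,
\]
and we conclude because $\rho\le\sqrt2\,\tau$ on $B_\tau$.
\end{proof}

\section{The measure-valued Neumann problem}

\subsection{The lifted problem}\label{s:lift}

Let $F$ and $F_b$ be Borel functions on $\Omega\times\R^n$ and $\p\Omega\times\R^n$, with values in $(-\infty,+\infty]$ and lower semicontinuous in $y$. The lift of \eqref{e:classical} is
\begin{equation}\label{e:lifted}
\EE(\gamma)=\frac12\Dir(\gamma)+\iint_{\Omega\times\R^n}F\dd\gamma_x\dd x+\iint_{\p\Omega\times\R^n}F_b\dd\gamma^b_x\dd\Hau(x).
\end{equation}
As in \cite{KLV}, we set $\EE(\gamma)=+\infty$ unless $\Dir(\gamma)$ is finite and the negative parts of both potentials are integrable. A \emph{minimizer} is always understood to have finite energy. We also keep the vocabulary of \cite{KLV}.

\begin{defi}
A potential is \emph{$q$-coercive} if it is at least $a(x)+c|y|^q$, and \emph{$p$-bounded from below} if it is at least $a(x)-C|y|^p$, for some integrable function $a$ and constants $c,C>0$.
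\end{defi}

\subsection{Existence}\label{s:exis}

\begin{theo}\label{t:exis}
Suppose that $\EE\not\equiv+\infty$ and that one of the following conditions is satisfied:
\begin{enumerate}
\item $F$ is $q$-coercive, $F_b$ is $p$-bounded from below, and $0\le p<\min\{q,1+q/2\}$;
\item $F_b$ is $q$-coercive, $F$ is $p$-bounded from below, and $0\le p<\min\{q,2\}$.
\end{enumerate}
Then $\EE$ has a minimizer, and every map of finite energy has $M_{s,\Omega}(\gamma)<\infty$ for $s=\min\{q,2\}$.

Both ranges are optimal. For every other pair $p\ge0$, $q>0$, there are continuous potentials with the corresponding bounds for which $\inf\EE=-\infty$.
\end{theo}

The new exponents occur in the first case, for $q>2$. For instance, a Ginzburg--Landau bulk potential compensates any negative quadratic boundary term.

\begin{proof}
\emph{1st step: coercivity.} In the first case, fix $\ell$ with $p<\ell<\min\{q,1+q/2\}$. If $\EE(\gamma)<\infty$, then $N_q\in L^1(\Omega)$. Both $\ell$ and $2\ell-2$ are smaller than $q$. Lemma~\ref{l:mom}, the trace inequality in $W^{1,1}(\Omega)$ and Young's inequality therefore give, for every $\delta>0$,
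\[
M_{\ell,\p\Omega}(\gamma^b)\le C\int_\Omega N_\ell+C\Big(\Dir(\gamma)\int_\Omega N_{2\ell-2}\Big)^{1/2}\le\delta\big(\Dir(\gamma)+M_{q,\Omega}(\gamma)\big)+C_\delta .
\]
Taking $\delta$ small, we get $\EE\ge c\,(\Dir+M_{q,\Omega}+M_{\ell,\p\Omega})-C$.

In the second case, take $\ell=\min\{q,2\}$. As in \cite{KLV}, (P3) gives $M_{p,\Omega}\le\delta(\Dir+M_{\ell,\p\Omega})+C_\delta$, and hence $\EE\ge c\,(\Dir+M_{\ell,\p\Omega})-C$. Applying (P3) with the exponent $\ell$ bounds $M_{\ell,\Omega}$ as well.

\emph{2nd step: passing to the limit.} In both cases $\inf\EE$ is finite, and along a minimizing sequence $\Dir$, $M_{\ell,\Omega}$ and $M_{\ell,\p\Omega}$ are bounded, with $\ell>p$. By tightness a subsequence converges weakly, and by (P2) so do its traces. The moments of order $p$ converge, by uniform integrability. Each potential becomes non-negative after adding a function of the form $C|y|^p-a(x)$. So (P1) and (P4) show that the limit is a minimizer.

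\emph{3rd step: optimality.} Let the coercive potential be $|y|^q$ and the other one $-\Lambda|y|^p$, with $\Lambda$ large. We test with Dirac masses at $u_t(x)y_0$, where $|y_0|=1$, and let $t\to\infty$. If $p\ge q$, the constants $u_t=t$ send the energy to $-\infty$ in both cases. In the second case with $p\ge2$, so does $u_t=tu$ for a fixed non-zero $u\in C_c^\infty(\Omega)$. There remains the first case with $1+q/2\le p<q$. Take $u_t=t\,(1-t^{q/2-1}\operatorname{dist}(x,\p\Omega))_+$, which is supported in a layer of volume $O(t^{1-q/2})$. Its energy is at most $Ct^{1+q/2}-\Lambda\Hau(\p\Omega)t^p$.
\end{proof}

\subsection{H\"older continuity}\label{s:reg}

Some control of the dependence of $F$ on $x$ is needed, as one sees from Poisson's equation with a rough right-hand side.

\begin{defi}\label{d:adm}
Let $s\in[0,2]$. We say that $F$ is \emph{$s$-admissible} if $F\ge-L\ay^s$ for some $L$ and if, for every $\varepsilon>0$, there are $\delta,L_\varepsilon>0$ such that
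\[
F(x,y)\le F(x',y)+\varepsilon|F(x',y)|+L_\varepsilon\ay^s\qquad\text{whenever }|x-x'|<\delta .
\]
\end{defi}

A typical example is $F(x,y)=a(x)V(y)+F_0(x,y)$. Here $V:\R^n\to[0,+\infty]$ is any lower semicontinuous function, $a$ is positive and continuous on $\bar\Omega$, and $|F_0|\le L\ay^s$, with no regularity in $x$. We can now state our main result.

\begin{theo}\label{t:reg}
Let $d\le5$, $n\ge1$ and $0<\kappa<\kappa_d$, with $\kappa_d$ as in \eqref{e:kappad}. Let $F$ be $s$-admissible, and let $\gamma$ be any minimizer of \eqref{e:lifted} with $M_{s,\Omega}(\gamma)<\infty$.
\begin{enumerate}
\item The map $\gamma$ has a representative that is locally $\kappa$-H\"older continuous from $\Omega$ to $(\cP(\R^n),W_2)$.
\item If in addition $\p\Omega$ is of class $C^1$ and $|F_b|\le L\ay^s$, then this representative extends to $\bar\Omega$, and
\[
W_2(\gamma_x,\gamma_{x'})\le C|x-x'|^\kappa\qquad\text{for all }x,x'\in\bar\Omega .
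\]
\end{enumerate}
\end{theo}

Under the assumptions of Theorem~\ref{t:exis}, minimizers exist and the moment condition is automatic for $s=\min\{q,2\}$. For example, the second part applies to the non-deterministic minimizers of \cite[Examples 3.13 and 3.14]{KLV}.

The idea is that minimality and Proposition~\ref{p:var} make $\cS$ almost non-negative, and Lemma~\ref{l:test} turns this into a decay of the energy. We keep $h$ fixed instead of letting it tend to zero. This is why no derivative of $F$ or of the normal to $\p\Omega$ is needed.

\begin{proof}
Assume first that $d\ge2$. We fix the constants in the following order. Take $\kappa'\in(\kappa,\kappa_d)$ and $C_0=C_0(d,\kappa')$ from Lemma~\ref{l:test}. Choose $\tau\in(0,\frac12)$ with
\begin{equation}\label{e:tau}
4C_0\tau^{2\kappa'}\le\tfrac12\tau^{2\kappa},\qquad 2\tau\le\tfrac12\tau^{2\kappa},
\end{equation}
which is possible since $\kappa<\kappa'<\frac12$. Take the triple given by that lemma, and its constants $h_0,C_1$ from Proposition~\ref{p:var}. Set $h=\min\{h_0,1/C_1,\frac12\}$ and $\varepsilon=h^3$. By Definition~\ref{d:adm}, the function $G=F+L\ay^s$ is non-negative, and there are $\delta,L'>0$ such that
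\begin{equation}\label{e:G}
G(x,y)\le(1+\varepsilon)G(x',y)+L'\ay^s\qquad\text{whenever }|x-x'|<\delta .
\end{equation}

We give the argument near a point $x_0\in\p\Omega$, under the assumptions of the second part. Near an interior point it is the same, with $\Psi(x)=x_0+x$ below, a single competitor and no boundary terms.

\emph{1st step: flattening and reflecting.} Write $x=(\bar x,x_d)$. After a rigid motion, $x_0=0$ and $\Omega$ is locally $\{x_d>\psi(\bar x)\}$, with $\psi\in C^1$, $\psi(0)=0$ and $\nabla\psi(0)=0$. Let
\[
\Psi(x)=\big(\bar x,\,|x_d|+\psi(\bar x)\big),\qquad x\in B_R .
\]
The restrictions $\Psi_\pm$ of $\Psi$ to the two half-balls $B_R^\pm$ preserve volume, and they are diffeomorphisms onto the same subset of $\Omega$. We take $R\le1$ so small that $\Psi(B_R)$ has diameter less than $\delta$, that $\Psi_\pm$ and their inverses multiply squared norms of gradients by at most $1+\varepsilon$, and that they multiply the surface measure of $\{x_d=0\}$ by at most $2$.

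The map $\hat\gamma_x=\gamma_{\Psi(x)}$ has a velocity on all of $B_R$, obtained from the tangent velocity of $\gamma$ by the chain rule. Let $T$ and $e$ refer to this pair, and put
\[
\Phi(x)=\int G(\Psi(x),y)\dd\hat\gamma_x(y),\qquad N(x)=\int\ay^s\dd\hat\gamma_x(y).
\]
Both functions are integrable. By Lemma~\ref{l:mom}, $N\in W^{1,1}(B_R)$ and
\begin{equation}\label{e:N}
|\nabla N|\le2\sqrt{Ne}.
\end{equation}

\emph{2nd step: comparison.} Let $B=B_r(x_1)\subset B_R$ and $\Sigma=B\cap\{x_d=0\}$. Apply Proposition~\ref{p:var} to $\hat\gamma$ on $B$, with the rescaled triple. For each sign, let $\gamma^\pm$ be equal to $\hat\gamma^h\circ\Psi_\pm^{-1}$ on $\Psi(B\cap B_R^\pm)$, and to $\gamma$ elsewhere. Since $\hat\gamma^h=\hat\gamma$ near $\p B$, the velocities glue, and the trace of $\gamma^\pm$ equals $\gamma^b$ outside $\Psi(\Sigma)$.

Inside $B$, the inequalities $F\le G$ and \eqref{e:G} give
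\[
\int F(\Psi(x),y)\dd\hat\gamma^h_x(y)\le(1+\varepsilon)\Phi^h(x)+L'N^h(x).
\]
On $\Sigma$, by Lemma~\ref{l:mom}, the integrals of $|F_b|$ against the old and the new traces are at most $LN$ and $LN^h$. We add the two inequalities $2\EE(\gamma)\le2\EE(\gamma^\pm)$ and cancel the common parts. This yields
\[
\frac1{1+\varepsilon}\int_Be+2\int_B(\Phi-LN)-8L\int_\Sigma N\le(1+\varepsilon)\int_B(\tilde e+2\Phi^h)+2L'\int_BN^h+8L\int_\Sigma N^h .
\]

For $u\in W^{1,1}(B)$ we have $\int_\Sigma|u|\le C\int_B(r^{-1}|u|+|\nabla u|)$, with $C=C(d)$. Indeed, one can extend $u$ from $B$ to $\R^d$ and integrate $\p_du$. Since $|\nabla X_z-I|\le\frac12$, the $L^1(B)$ norms of $N^h$ and $\nabla N^h$ are bounded by $C(d)$ times those of $N$ and $\nabla N$. Also $|\nabla N|\le r^{-1}N+re$, by \eqref{e:N}. Therefore
\[
\int_B\mu\le(1+\varepsilon)^2\int_B(\tilde e+2\Phi^h)+C_2\Big(\frac1r\int_BN+r\int_B\mu\Big),
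\]
where $C_2$ depends only on $d$, $L$ and $L'$. We insert \eqref{e:expansion} and use $(1+\varepsilon)^{-2}\ge1-2h^3$. Decreasing $R$ so that $C_2R\le h^2$, and writing $C_3=C_2h^{-2}$, we arrive at
\begin{equation}\label{e:almost}
-\cS\le\Big(2h+C_1h+\frac{C_2r}{h^2}\Big)\int_B\mu+\frac{C_3}r\int_BN\le3\int_B\mu+\frac{C_3}r\int_BN .
\end{equation}

\emph{3rd step: decay of the energy.} For $x_1\in B_{R/2}$ and $r\le R/2$, set
\[
\Theta(r)=r^{2-d}\int_{B_r(x_1)}\mu,\qquad \Xi(r)=r^{1-d}\int_{B_r(x_1)}N,\qquad Z=\Theta+C_3\,\Xi .
\]
Lemma~\ref{l:test}, rescaled to $B_r(x_1)$, together with \eqref{e:almost} and \eqref{e:tau}, gives
\[
\Theta(\tau r)\le4C_0\tau^{2\kappa'}Z(r)\le\tfrac12\tau^{2\kappa}Z(r).
\]
By the Poincar\'e inequality and \eqref{e:N}, on balls centered at $x_1$,
\[
\fint_{B_{\tau r}}N\le\fint_{B_r}N+C\tau^{-d}r\fint_{B_r}|\nabla N|\le2\fint_{B_r}N+C_4r^2\fint_{B_r}e ,
\]
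with $C_4=C_4(d,\tau)$. Hence $\Xi(\tau r)\le2\tau\,\Xi(r)+C_4r\,\Theta(r)$. We decrease $R$ once more, so that $C_3C_4R\le\frac12\tau^{2\kappa}$. Then \eqref{e:tau} yields $Z(\tau r)\le\tau^{2\kappa}Z(r)$. As $Z(R/2)$ is bounded uniformly in $x_1$, iteration gives
\begin{equation}\label{e:morrey}
\int_{B_r(x_1)}e\le Cr^{d-2+2\kappa}\qquad\text{for }x_1\in B_{R/2},\ r\le R/2 .
\end{equation}
When $d=1$, this estimate holds in the same charts with $\kappa=\frac12$, simply because $e$ is integrable.

\emph{4th step: conclusion.} By \eqref{e:morrey} and Lemma~\ref{l:morrey}, $\hat\gamma$ is $\kappa$-H\"older on $B_{R/4}$. So $\gamma$ is $\kappa$-H\"older near $x_0$, up to the boundary. The global estimate follows because $\bar\Omega$ is compact and connected.
\end{proof}

\subsection{Harmonic case}\label{s:harm}

The interior argument compares $\gamma$ only with compactly supported perturbations. It therefore covers the Dirichlet problem of \cite{B03,L19}, where the set $D$ below is compact and convex.

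\begin{cor}\label{c:harm}
Let $D\subset\R^n$ be closed, and let $\gamma:\Omega\to\cP(D)$ have finite Dirichlet energy, minimal among the $\cP(D)$-valued maps with the same trace. Let $e$ be the energy density of its tangent velocity.
\begin{enumerate}
\item If $d\le5$, then $\gamma$ is locally $\kappa$-H\"older for every $\kappa<\kappa_d$. If $d=2$, this holds for every $\kappa<1$.
\item For every $d\ge2$ we have $\sqrt e\in H^1_{\mathrm{loc}}(\Omega)$. Moreover, for every ball $B\Subset\Omega$ and every $\eta\in C_c^\infty(B)$,
\[
\int\eta^2|\nabla\sqrt e|^2\le(d-1)\int|\nabla\eta|^2e .
\]
\end{enumerate}
\end{cor}

\begin{proof}
The first assertion follows from the interior part of the preceding proof, with $s=0$ and with $F$ equal to $0$ on $D$ and to $+\infty$ elsewhere.

Next, $\gamma^h$ takes values in $\cP(D)$. Letting $h\to0$ in \eqref{e:expansion} with $\Phi=0$ thus gives $\cS\ge0$ for every triple. With $\zeta=0$ and $Tw\cdot w\le e|w|^2$, this reads
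\[
\int e\Div(\eta w)+\big(|\nabla\eta|^2+(d-1)|w|^2\big)e\ \ge0 .
\]
This inequality is linear in $e$ and invariant under small translations, and positive constants satisfy it. So it holds for $e_\delta$, the sum of $\delta>0$ and a mollification of $e$ at scale $\delta$. The choice $w=\eta\nabla e_\delta/(2(d-1)e_\delta)$ gives the second assertion for $e_\delta$, and we let $\delta\to0$.

Finally, if $d=2$, the Sobolev embedding gives $e\in L^m_{\mathrm{loc}}$ for all $m<\infty$. Then \eqref{e:morrey} holds for every $\kappa<1$, and Lemma~\ref{l:morrey} applies.
\end{proof}

\subsection{Singular minimizers in dimension six and above}\label{s:ex}

In this section $d\ge6$, $\Omega=B_1$, $r=|x|$ and $\theta=x/r$. We certify minimality through the dual formulation of \cite{B03,L19}, in the following form.

\begin{lem}\label{l:calib}
Let $\varphi(x,y)$ be a finite sum of products $a(x)f(y)$, where $a\in C^\infty(\R^d\setminus\{0\},\R^d)$ is homogeneous of degree $-1$ and $f$ is as in Lemma~\ref{l:mom} with $\ell=2$. Put $H=\Div_x\varphi+\frac12|\nabla_y\varphi|^2$. If $v$ is a velocity of $\gamma$ and $M_{2,\Omega}(\gamma)<\infty$, then
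\[
\frac12\int_\Omega e=\iint_{\Omega\times\R^n}\Big(\frac12|v-\nabla_y\varphi|^2-H\Big)\dd\gamma_x\dd x+\iint_{\p\Omega\times\R^n}\varphi\cdot x\dd\gamma_x^b\dd\Hau(x) .
\]
\end{lem}

\begin{proof}
By \eqref{e:gradN}, $\sqrt{N_2}\in H^1(\Omega)$. Hardy's inequality then gives $N_2/r^2\in L^1(\Omega)$, so all the integrals converge. By Lemma~\ref{l:mom}, the field $Y(x)=\int\varphi\dd\gamma_x$ has divergence $\int(\Div_x\varphi+\nabla_y\varphi:v)\dd\gamma_x$ away from the origin. Since $|Y|/r$ is integrable, the origin does not contribute to the divergence theorem. It remains to complete the square.
\end{proof}

The first example shows that Theorem~\ref{t:reg} is false in every dimension $d\ge6$.

\begin{example}\label{ex:hedgehog}
Let $n=d$. Let $F$ be equal to $0$ for $|y|=1$ and to $+\infty$ otherwise, and let $F_b(x,y)=-2\,x\cdot y$. Apart from the bound on $d$, all the assumptions of Theorems~\ref{t:exis} and~\ref{t:reg} hold, with $p=1$ and $q=s=2$. We claim that \emph{the unique minimizer is the discontinuous map $x\mapsto\delta_{x/|x|}$.}

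Take $\varphi=(x\cdot y)\,y/(r^2|y|^2)$ for $|y|\ge\frac12$, cut off smoothly near $y=0$. For $|y|=1$ and $t=\theta\cdot y$ we compute
\[
\nabla_y\varphi^\alpha=\frac{y_\alpha\theta+t\be_\alpha-2ty_\alpha y}{r},\qquad |\nabla_y\varphi|^2=\frac{1+(d-2)t^2}{r^2},\qquad \Div_x\varphi=\frac{1-2t^2}{r^2}.
\]
Thus $2r^2H=d-3-(d-6)(1-t^2)$, while $\varphi\cdot x=t^2$ on $\p\Omega$. By Lemma~\ref{l:calib}, every $\gamma$ of finite energy, with tangent velocity $v$, satisfies
\[
\EE(\gamma)=\mathrm{const}+\iint\Big(\frac12|v-\nabla_y\varphi|^2+\frac{(d-6)(1-t^2)}{2r^2}\Big)\dd\gamma_x\dd x+\iint(1-t)^2\dd\gamma^b_x\dd\Hau(x) .
\]
At $y=\theta$ we have $t=1$ and $\nabla_y\varphi^\alpha=\p_\alpha\theta$. So both integrals vanish for $\gamma_x=\delta_\theta$, and this map is a minimizer.

Any other minimizer must also have $v=\nabla_y\varphi$ and $\gamma^b_x=\delta_x$. The function $u(x)=\int(1-t)\dd\gamma_x\ge0$ then has zero trace. Since $\sum_\alpha x_\alpha v^\alpha=2t(\theta-ty)$, it satisfies
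\[
|r\p_ru|=\Big|\int2t(1-t^2)\dd\gamma_x\Big|\le4u .
\]
Gronwall's lemma along almost every ray gives $u=0$, which proves the claim.
\end{example}

\begin{rmk}
Among classical sphere-valued maps, $x/|x|$ minimizes the Dirichlet energy for its boundary values for all $d\ge3$ \cite{BCL86,Lin87}. By Corollary~\ref{c:harm} and Example~\ref{ex:hedgehog}, its Dirac lift does so among measure-valued maps if and only if $d\ge6$.
\end{rmk}

The second example has no constraint and no bulk potential.

\begin{example}\label{ex:diffuse}
We consider two fields $P(x)$ of orthogonal projections of $\R^n$, and we write $P^\perp=I-P$.
\begin{enumerate}
\item[(a)] For $d\ge6$, let $\Gamma_1,\dots,\Gamma_d$ be real symmetric matrices with $\Gamma_\alpha\Gamma_\beta+\Gamma_\beta\Gamma_\alpha=2\delta_{\alpha\beta}I$. They exist for $n=2^d$. Write $\Gamma_u=\sum_\alpha u_\alpha\Gamma_\alpha$, and set $P=\frac12(I+\Gamma_\theta)$ and $\lambda=\lambda'=\frac{d-1}4$.
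\item[(b)] For $d\ge15$ and $n=d$, set $P=I-\theta\otimes\theta$, $\lambda=1$ and $\lambda'=d-1$.
\end{enumerate}
In both cases $(d-2)^2>12\lambda'$, and direct differentiation gives
\begin{equation}\label{e:P}
\sum_\alpha(\p_\alpha P)^2=\frac{\lambda P+\lambda'P^\perp}{r^2},\qquad \Delta P=-\frac{2(\lambda P-\lambda'P^\perp)}{r^2}.
\end{equation}
Let $a>0$ solve $a(a+d-2)=\lambda$. Then $a<\frac13$, and $a<\frac1{d-2}$ in case (b). Put
\[
M=aP-\frac{d-2}2P^\perp,\qquad F\equiv0,\qquad F_b(x,y)=-\frac12\,y\cdot M(x)y+\big(\ay-\sqrt2\big)^2 .
\]
The function $F_b$ is analytic and $2$-coercive, and it has quadratic growth. We claim that \emph{every minimizer is, for a.e.\ $x$, an atomless measure on the sphere of radius $|x|^a$ in the range of $P(x)$. In case (b) the minimizer is unique, and it is the uniform measure on that sphere.} In particular $W_2(\gamma_x,\delta_0)=|x|^a$, so no minimizer is H\"older continuous with an exponent larger than $a$.

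\emph{1st step: calibration.} Let $A_\alpha=r^{-2}x_\alpha M+\p_\alpha P$ and $\varphi^\alpha=\frac12\,y\cdot A_\alpha y$. Using $\sum_\alpha x_\alpha\p_\alpha P=0$ and \eqref{e:P}, we find
\[
\sum_\alpha(\p_\alpha A_\alpha+A_\alpha^2)=\frac{(d-2)M+M^2-\lambda P+3\lambda'P^\perp}{r^2}=-\frac{2c}{r^2}P^\perp,\qquad c=\frac{(d-2)^2-12\lambda'}8>0 .
\]
Hence $H=-c|P^\perp y|^2/r^2$, while $\varphi\cdot x=\frac12y\cdot My$. By Theorem~\ref{t:exis}, Lemma~\ref{l:calib} applies to every map of finite energy. It gives
\begin{equation}\label{e:cal}
\EE(\gamma)=\iint\Big(\frac12\sum_\alpha|v^\alpha-A_\alpha y|^2+c\,\frac{|P^\perp y|^2}{r^2}\Big)\dd\gamma_x\dd x+\iint\big(\ay-\sqrt2\big)^2\dd\gamma^b_x\dd\Hau(x) .
\end{equation}

Let $\gamma^*_x$ be the uniform measure on the sphere of radius $r^a$ in the range of $P(x)$. Along a smooth path $x(t)$ avoiding the origin, consider Kato's equation $\dot U=[\dot P,P]U$, $U(0)=I$ \cite{Kato}. Its solution is orthogonal and carries the range of $P(x(0))$ onto that of $P(x(t))$. On that range $[\dot P,P]=\dot P$, because $P\dot PP=0$. So for $y_0$ in the range of $P(x(0))$, the curve $y(t)=r(t)^aU(t)y_0$ solves $\dot y=\sum_\alpha\dot x_\alpha A_\alpha y$.

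It follows that $(A_\alpha y)$ satisfies \eqref{e:CE} for $\gamma^*$ away from the origin. It does so in all of $\Omega$, since it is of size $r^{a-1}\in L^2(\Omega)$ and a point has zero capacity. Lemma~\ref{l:calib} with this velocity gives $\EE(\gamma^*)\le0$. By \eqref{e:cal}, the minimum is $0$ and $\gamma^*$ attains it.

\emph{2nd step: support of a minimizer.} For any minimizer, \eqref{e:cal} forces $v^\alpha=A_\alpha y$ and $P^\perp y=0$ almost everywhere, and $|y|=1$ on the boundary. Let $\mathcal L_\alpha=\p_\alpha+A_\alpha y\cdot\nabla_y$. Then $\mathcal L_\alpha(r^{-2a}|y|^2)=0$ wherever $P^\perp y=0$. Take a smooth $f\ge0$ on $\R$ that vanishes only at $1$ and is constant near infinity. By (P2), applied away from the origin, $\int f(r^{-2a}|y|^2)\dd\gamma_x$ has zero gradient and zero trace. Hence $|y|=r^a$ almost everywhere.

\emph{3rd step: absence of atoms.} For smooth $\phi$ with compact support in $(\Omega\setminus\{0\})\times\R^n$, the continuity equation reads $\iint\mathcal L_\alpha\phi\dd\gamma_x\dd x=0$. The same then holds for the commutators
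\[
[\mathcal L_\alpha,\mathcal L_\beta]=R_{\alpha\beta}y\cdot\nabla_y,\qquad R_{\alpha\beta}=\p_\alpha A_\beta-\p_\beta A_\alpha+[A_\beta,A_\alpha],
\]
which contain no derivative in $x$. So for a.e.\ $x$, the measure $\gamma_x$ is invariant under $e^{tR}$ for every $R$ in the span of the matrices $R_{\alpha\beta}(x)$. For orthonormal vectors $u,u'$ orthogonal to $x$, we have $\sum u_\alpha u'_\beta R_{\alpha\beta}=[\p_{u'}P,\p_uP]$.

In case (a), this matrix is $\Gamma_{u'}\Gamma_u/(2r^2)$, which is invertible. Every $y\ne0$ therefore has an infinite orbit, and cannot be an atom. In case (b), it is $(u'\otimes u-u\otimes u')/r^2$. These matrices generate all rotations of $\theta^\perp$, so $\gamma=\gamma^*$. The claim is proved.
\end{example}

\begin{rmk}
In Example~\ref{ex:diffuse} the classical minimizers are harmonic, hence smooth in $\Omega$. The lifted minimum is thus strictly smaller than the classical one, as in \cite{KR22,KLV}. Here, moreover, no finitely or countably valued map attains it. Case (b) shows that, even for $F\equiv0$, no H\"older exponent is valid in all dimensions. We do not know whether a minimizer with $F\equiv0$ can be discontinuous when $d\ge6$, and we do not claim that the exponents $\kappa_d$ are optimal.
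\end{rmk}

\appendix
\section{A Dirichlet growth lemma for measure-valued maps}\label{s:app}

We need the following form of Morrey's lemma, which involves no moment assumption.

\begin{lem}\label{l:morrey}
Let $\kappa\in(0,1]$, and let $(\gamma,v)$ be a pair on $B_R$ such that $\int_{B_r(x)}e\le Kr^{d-2+2\kappa}$ for all $x\in B_{R/2}$ and $r\le R/2$. Then, on $B_{R/4}$, the map $\gamma$ has a representative with $W_2(\gamma_x,\gamma_{x'})\le C(d,\kappa)\sqrt K\,|x-x'|^\kappa$.
\end{lem}

\begin{proof}
Let $\sigma$ be a smooth probability density supported in $B_1$, and put $\gamma_{x,r}=\int\gamma_{x+rz}\,\sigma(z)\dd z$. Along a segment $t\mapsto(x(t),r(t))$ with $r>0$ we have, for $f\in C_b^1(\R^n)$,
\[
\frac{\mathrm d}{\mathrm dt}\int f\dd\gamma_{x,r}=\int(\nabla g_f)(x+rz)\cdot(\dot x+\dot rz)\,\sigma(z)\dd z .
\]
By \eqref{e:CE} and Jensen's inequality, as in the proof of Proposition~\ref{p:var}, the curve $\gamma_{x,r}$ solves the usual continuity equation, with a velocity whose $L^2$ norm is at most $C\sqrt K(|\dot x|+|\dot r|)r^{\kappa-1}$. By the superposition principle \cite[Theorem 8.2.1]{AGS} and Minkowski's inequality, the $W_2$ distance between its endpoints is at most the time integral of this norm. Hence
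\[
W_2(\gamma_{x,r},\gamma_{x,r'})\le C\sqrt K\,r^\kappa\quad\text{for }r'<r,\qquad W_2(\gamma_{x,r},\gamma_{x',r})\le C\sqrt K\,r^{\kappa-1}|x-x'| .
\]
The distance $W_2$ dominates the bounded Lipschitz distance and is narrowly lower semicontinuous. So $\gamma_{x,r}$ converges as $r\to0$ for every $x\in B_{R/4}$, and its limit is within distance $C\sqrt K\,r^\kappa$ of $\gamma_{x,r}$. By Lebesgue's differentiation theorem, applied to countably many functions $g_f$, this limit is $\gamma_x$ for a.e.\ $x$. We conclude by taking $r=|x-x'|$.
\end{proof}

\end{document}
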